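# Taylor-Type Expansion of the Best Coding Rate with Remainder $O(1/n)$: Converse, Achievability, and the Third-Order Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Meng gave a Taylor-type expansion of the best coding rate at block length $n$ and error probability $\epsilon$. It leaves the logarithm of the code size uncertain by order $\ln n+\ln(1/\epsilon)$. For every discrete memoryless channel (DMC) with finite alphabets and positive minimal dispersion, we reduce this uncertainty to a constant, uniformly over $e^{-cn}\le\epsilon\le1-e^{-cn}$. Neither the channel nor the code is assumed to have any symmetry. It follows that at fixed $\epsilon$ the coefficient of $\ln n$ is $0$, $1/4$, or $1/2$. All three values occur, which answers a question of Altuğ and Wagner. We also determine the exact order of the optimal error probability at regular rates above the critical rate, and the channel skewness.

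## I. Introduction

Let $M^*(n,\epsilon)$ be the largest size of a code with block length $n$ and average error probability at most $\epsilon$, and let $R_n(\epsilon)=n^{-1}\ln M^*(n,\epsilon)$. Yang and Meng [1, Thm. 4] showed that for $\epsilon\le1/3$, down to exponentially small values,
$$
\big|R_n(\epsilon)-[I(t^*;P)-\delta_{t^*,n}(\epsilon)]\big|\le r_-(t^*,\delta_{t^*,n}(\epsilon))+\frac{(|\mathcal X|+1.5)\ln(n+1)+d_1}{n}. \tag{1.1}
$$
Here $t^*$ is an optimized input distribution for the channel $P$, $\delta_{t^*,n}(\epsilon)$ is a back-off from its mutual information, and $nr_-$ is of order $\ln(1/\epsilon)$.

Sharper results have since been obtained in particular regimes. For fixed $\epsilon$, the normal approximation [2] reads
$$
\ln M^*(n,\epsilon)=nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon)+O(\ln n), \tag{1.2}
$$
where $Q$ is the Gaussian tail function. The remainder is at most $\frac12\ln n+O(1)$ [3]. This is tight when a dispersion-achieving input has positive reverse dispersion [4, Cor. 54]. Altuğ and Wagner [5] proved that the remainder is $O(1)$ for singular symmetric channels, and for singular asymmetric channels under a constant-composition restriction. They left open whether any other behavior is possible.

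Moulin [6] and Yavas, Kostina, and Effros [7] bounded the coefficient of $Q^{-1}(\epsilon)^2$ in the remainder, called the channel skewness. Their bounds agree for Cover–Thomas-symmetric channels but not in general. The general bounds in [7] also carry an error $O(1+|Q^{-1}(\epsilon)|^3/\sqrt n)$.

At fixed rates, sharp random coding bounds are known [8], and those of [9] also cover varying rates. The refined converses of [10]–[13] require a symmetric channel or a constant-composition code. The removal of these hypotheses is singled out as a challenge in [12].

In this paper we prove that
$$
\ln M^*(n,\epsilon)=nR(\lambda)+\ln w_n(\lambda)+O(1) \tag{1.3}
$$
uniformly over $e^{-cn}\le\epsilon\le1-e^{-cn}$. Here $R(\lambda)$ is the rate at which the sphere-packing exponent, or the strong converse exponent if $\epsilon>1/2$, equals $Q^{-1}(\epsilon)^2/(2n)$. The *width* $w_n(\lambda)$ is a single-letter quantity between $1$ and $O(\sqrt n)$. We treat finite output alphabets only, whereas [1] also allows continuous outputs.

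Several ingredients come from earlier work. The counting step of the converse is the information-spectrum argument, in the form used in [1]. Weighting a grid of output distributions is due to Tomamichel and Tan [3]. Non-product output measures for singular channels appear in [5], [14]. Tilting combined with the Berry–Esseen theorem is used in [1], [12], and Lemma 3 is a form of the signed-root approximation of statistics [15]. What we add is a control of the loss of each type that is uniform across regimes, the width, and a mixed ensemble that attains it.

Section II proves (1.3). Section III derives its consequences, Section IV evaluates examples, and Section V concludes.

## II. Non-Asymptotic Converse and Taylor-Type Expansion

### A. Definitions

Let $W$ be a DMC with finite alphabets $\mathcal X,\mathcal Y$ in which every output is reachable. Write $\mathbf E_x$ and $\mathbf{Var}_x$ for moments under $W(\cdot|x)$. For an output distribution $q>0$, put $\imath_q(x,y)=\ln[W(y|x)/q(y)]$. For $u<1$, define
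$$
d_x(u,q)=-\frac1u\ln\mathbf E_xe^{-u\imath_q},\qquad \tilde W_{u,q}(y|x)=W(y|x)\,e^{-u[\imath_q(x,y)-d_x(u,q)]},
$$
with $d_x(0,q)=\mathbf E_x\imath_q$. Thus $d_x$ is the Rényi divergence of order $1-u$. For an input distribution $t$, let
$$
I_u(t)=\inf_q\sum_xt(x)d_x(u,q),\qquad C(u)=\max_tI_u(t),\qquad f_t(u)=C(u)-I_u(t).
$$
The function $I_u(t)$ is concave in $t$ and jointly upper semicontinuous. Let $\Pi_u$ be its set of maximizers in $t$.

We use the following facts from [16], [17]. The function $C(u)$ is continuous and nonincreasing, and $C(0)=C$ is the capacity. Also $C(u)=\min_q\max_xd_x(u,q)$, with a unique minimizer $q_u$ that is continuous in $u$, and $q_0>0$. Finally, the sphere-packing exponent of a type $t$ is
$$
E_{sp}(R,t)=\sup_{0<u<1}\frac u{1-u}[I_u(t)-R]. \tag{2.1}
$$

Put $\tilde W_u=\tilde W_{u,q_u}$, $g_u(x)=C(u)-d_x(u,q_u)\ge0$, and $v_x=\mathbf{Var}_x\imath_{q_0}$. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $\sum_x t(x)v_x$ over $\Pi_0$. Where $C'(\lambda)$ exists, define
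$$
E(\lambda)=-\lambda^2C'(\lambda),\quad\theta(\lambda)=\lambda\sqrt{-2C'(\lambda)},\quad\tau(\lambda)=C(\lambda)+\lambda C'(\lambda),\quad R(\lambda)=\tau(\lambda)+E(\lambda).
$$
At $\lambda=0$, set $E=\theta=0$ and $\tau=R=C$.

We call the point $0$ *regular* if $V_{\min}>0$. This follows from Condition (C2) of [1] when $C>0$. We call $\lambda^\circ\in(0,1/2)$ *regular* if:

1. $q_{\lambda^\circ}>0$;
2. $C(\cdot)$ is twice continuously differentiable near $\lambda^\circ$, with $E(\lambda^\circ)>0$ and $E'(\lambda^\circ)>0$;
3. $\lambda^\circ$ is the only maximizer of $C(u)-E(\lambda^\circ)/u$ on $(0,1]$, where $C(1)=C(1-)$.

By (2.1), condition 3 says that $E(\lambda^\circ)$ is the sphere-packing exponent at rate $R(\lambda^\circ)$, with a unique slope.

To define the width, pick any $t_\lambda\in\Pi_\lambda$. With $(X,Y)\sim t_\lambda\times\tilde W_\lambda$, let
$$
\xi(y)=\mathbf E[\ln W(y|X)\mid Y=y],\qquad U(x,y)=\ln W(y|x)-\xi(y).
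$$
Let $m(t)$ and $s(t)$ be the expectations of $U$ and $U^2$ under $t\times\tilde W_\lambda$. Define
$$
w_n(\lambda)^2=1+\max\{\,ns(t)+n^2m(t)^2:\ f_t(\lambda)\le1/n\,\}. \tag{2.2}
$$
Note that $m(t_\lambda)=0$. For any $t$, put $a=1+nf_t(\lambda)$. By concavity, $t_\lambda+(t-t_\lambda)/a$ is feasible in (2.2). Hence
$$
ns(t)\le[1+nf_t(\lambda)]\,w_n^2,\qquad n|m(t)|\le[1+nf_t(\lambda)]\,w_n. \tag{2.3}
$$

### B. Local Properties and Tail Estimates

Let $|u|\le1/2$ and $\tilde W=\tilde W_{u,q}$. Consider $q\mapsto\sum_xt(x)d_x(u,q)$ in a direction $qh$ with $\mathbf E_qh=0$. Its first derivative is $-\mathbf E_{t\tilde W}h$, and its second derivative is
$$
\sum_xt(x)\big[(1-u)\mathbf E_{\tilde W(\cdot|x)}h^2+u(\mathbf E_{\tilde W(\cdot|x)}h)^2\big]\ge\tfrac12\mathbf E_{t\tilde W}h^2. \tag{2.4}
$$
Therefore, when $q_u>0$, the set $\Pi_u$ is the polytope $\{t:\sum tg_u=0,\ t\tilde W_u=q_u\}$. By the implicit function theorem, the minimizer $q(u',t)$ and the value $I_{u'}(t)$ are real analytic near $\{u\}\times\Pi_u$. We also have
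$$
-\partial_ud_x(u,q)=\int_0^1r\,\mathbf{Var}_{\tilde W_{ru,q}(\cdot|x)}\imath_q\,dr\asymp\mathbf{Var}_x\imath_q, \tag{2.5}
$$
where $\asymp$ denotes equality up to bounded positive factors.

**Lemma 1.** *Let $V_{\min}>0$. On each side of $0$, $C(u)$ is a convergent power series in a fractional power of $|u|$. Moreover, $C'(0+)=-V_{\min}/2$, $C'(0-)=-V_{\max}/2$, and $uC''(u)\to0$. All small positive $\lambda$ are regular.*

*Proof.* For small $u$, semicontinuity confines the maximizers to a compact semialgebraic neighborhood of $\Pi_0$ on which $I_u(t)$ is analytic. So $C(u)$ is subanalytic. A continuous subanalytic function of one variable has convergent one-sided Puiseux expansions [18].

By Danskin's formula, the one-sided derivatives at $0$ are the extreme values over $\Pi_0$ of $\partial_uI_0(t)=-\frac12\sum tv_x$. Termwise differentiation then gives $uC''(u)\to0$. In particular $\theta'\asymp1$ near $0$.

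The derivative of $C(u)-E(\lambda)/u$ is $[E(\lambda)-E(u)]/u^2$. So $\lambda$ is its only maximizer on a fixed small interval $(0,\eta]$. Beyond $\eta$ the function is at most $C(\eta)$, which is less than $\tau(\lambda)$ for small $\lambda$. ∎

Now fix a regular $\lambda^\circ$. Choose, in this order and each sufficiently small:

- an interval $J=[\lambda^\circ-\eta,\lambda^\circ+\eta]$;
- a closed neighborhood $T$ of $\Pi_{\lambda^\circ}$ in the simplex;
- a closed interval $J_0\subset J$ centered at $\lambda^\circ$.

Below, $\lambda\in J_0$ and $n$ is large. The positive constants $c,K$ and all implied constants are independent of $n,\lambda,t$, and may change from line to line. We often omit the argument $\lambda$. The following properties hold.

**(P1)** On $J\times T$, $-\partial_uI_u(t)\asymp1$. Also $\sum_xt(x)\mathbf{Var}_x\imath_q\asymp1$ for $q$ near $q_{\lambda^\circ}$. Indeed, on $\Pi_{\lambda^\circ}$ the derivative is at most $-V_{\min}/2$ if $\lambda^\circ=0$, and equals $C'(\lambda^\circ)<0$ otherwise. Now use continuity and (2.5).

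**(P2)** For $t\in T$, (2.4) gives
$$
f_t(\lambda)\asymp\sum_x t(x)g_\lambda(x)+\|t\tilde W_\lambda-q_\lambda\|^2,\qquad\|q(\lambda,t)-q_\lambda\|\asymp\|t\tilde W_\lambda-q_\lambda\|.
$$

**(P3)** For $t\in T$, the function $f_t$ is nonnegative and uniformly Lipschitz on $J$, with $|f_t''(u)|\le K/|u|$. This follows from Lemma 1 or condition 2.

**(P4)** For $t\notin T$, semicontinuity gives $f_t(u)\ge c$ on a fixed neighborhood of $\lambda^\circ$. We take $J_0$ inside that neighborhood.

Put $\omega(u,\lambda)=(u-\lambda)^2/(|u|+|\lambda|)$, with $\omega(0,0)=0$.

**Lemma 2.** *Let $t\in T$.*

*(a) For $u\in J$, $f_t(\lambda)\le2f_t(u)+K\omega(u,\lambda)$.*

*(b) If $f_t(\lambda)\le1/n$ and $\lambda\ne0$, then*
$$
|\lambda|\Big(\sum_xt(x)\partial_ud_x(\lambda,q_\lambda)-C'(\lambda)\Big)^2\le K/n.
$$
*Moreover, $w_n(\lambda)\le K\sqrt n$ for all $\lambda\in J_0$.*

*(c) There is $\lambda_t\in J$ with $\lambda_t\sqrt{-2\partial_uI_{\lambda_t}(t)}=\theta(\lambda)$ such that $\tau_t=I_{\lambda_t}(t)+\lambda_t\partial_uI_{\lambda_t}(t)$ satisfies*
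$$
\tau-\tau_t\ge c\,[f_t(\lambda)+\omega(\lambda_t,\lambda)]. \tag{2.6}
$$

*Proof.* (a) Suppose $|u-\lambda|\le|\lambda|/4$ and $2u-\lambda\in J$. Then (P3) gives $f_t(\lambda)+f_t(2u-\lambda)-2f_t(u)\le K\omega$, and $f_t(2u-\lambda)\ge0$. Otherwise $\omega\ge c|u-\lambda|$, and the Lipschitz bound suffices.

(b) Take the step $h=-c|\lambda|f_t'(\lambda)$ with $c$ small. By (P3),
$$
0\le f_t(\lambda+h)\le f_t(\lambda)-\tfrac c2|\lambda|f_t'(\lambda)^2.
$$
Also $f_t'(\lambda)=C'(\lambda)-\sum t\,\partial_ud_x(\lambda,q(\lambda,t))$, and $q(\lambda,t)=q_\lambda+O(n^{-1/2})$ by (P2). This proves the first claim.

Consequently, for every $t$ feasible in (2.2), the mean of $\imath_{q_\lambda}$ under $t\times\tilde W_\lambda$ is $\sum t(d_x+\lambda\partial_ud_x)=\tau+O(n^{-1/2})$. The difference $U-\imath_{q_\lambda}$ depends only on $y$, and $t\tilde W_\lambda=q_\lambda+O(n^{-1/2})$. Comparing $t$ with $t_\lambda$ gives $m(t)=O(n^{-1/2})$. Hence $w_n\le K\sqrt n$.

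(c) For $\lambda=0$ take $\lambda_t=0$. Otherwise put
$$
E_t(u)=-u^2\partial_uI_u(t),\qquad\varphi(u)=C(u)-E/u,\qquad\varphi_t(u)=I_u(t)-E/u,
$$
where $E=E(\lambda)$. We need a point $\lambda_t$ of the sign of $\lambda$ with $E_t(\lambda_t)=E$, that is, $\varphi_t'(\lambda_t)=0$. Then $\tau_t=\varphi_t(\lambda_t)$, while $\tau=\varphi(\lambda)$.

If $\lambda^\circ=0$, such a point exists because $E_t(u)\asymp u^2$. If $\lambda>0$, then $E'(u)\ge cu$ for positive $u\in J$, and integrating $\varphi'(u)=[E-E(u)]/u^2$ gives
$$
\varphi(\lambda)-\varphi(u)\ge c\,\omega(u,\lambda). \tag{2.7}
$$
For $\lambda^\circ>0$, the loss $f_t(\lambda)$ is small and $\varphi_t\le\varphi$. So (2.7) shows that $\varphi_t$ is larger at $\lambda$ than at both ends of $J$. An interior maximizer serves as $\lambda_t$.

When $\lambda>0$, we have $\tau-\tau_t=\varphi(\lambda)-\varphi(\lambda_t)+f_t(\lambda_t)$. Now (2.7) and part (a) give (2.6).

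When $\lambda<0$, we have $\tau-\tau_t=f_t(\lambda)+\varphi_t(\lambda)-\varphi_t(\lambda_t)$. Here $-E_t'(u)\asymp|u|$ for negative $u\in J$. Integrating $\varphi_t'(u)=[E_t(\lambda_t)-E_t(u)]/u^2$ gives $\varphi_t(\lambda)-\varphi_t(\lambda_t)\ge c\,\omega(\lambda_t,\lambda)$. ∎

**Lemma 3.** *Let $S$ be a sum of $n$ independent variables, each bounded by $\Gamma$ in absolute value, with $\mathbf{Var}\,S\ge n/\Gamma$. Let $\psi(u)=-(nu)^{-1}\ln\mathbf Ee^{-uS}$. Suppose $|\lambda|\le1/2$, $v\in[1/\Gamma,\Gamma]$, and*
$$
|\psi(\lambda)-\lambda v/2-\tau|\le\Gamma/n,\qquad|\lambda|\,(\psi'(\lambda)+v/2)^2\le\Gamma/n. \tag{2.8}
$$
*Put $z=\lambda\sqrt{nv}$ and $\gamma=n^{-1/2}e^{-z^2/2}$. There are $K_0,c_0,n_0$, depending only on $\Gamma$, such that for $n\ge n_0$,*
$$
\Pr\{S\le n\tau-K_0\}\le Q(z)-2c_0\gamma,\qquad\Pr\{S\le n\tau+K_0\}\ge Q(z)+2c_0\gamma. \tag{2.9}
$$

*Proof.* Let $\tilde P$ be the law tilted by $e^{-\lambda S}$. The first condition in (2.8) gives
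$$
dP=e^{-z^2/2+\lambda(S-n\tau)+O(1)}\,d\tilde P. \tag{2.10}
$$

First assume $v=-2\psi'(\lambda)$ and $\tau=\psi(\lambda)+\lambda\psi'(\lambda)$, allowing $|\lambda|\le1$. Then (2.10) has no error term. Under $\tilde P$, $S$ has mean $n\tau$ and variance $n\sigma^2$. As in (2.5), $\sigma^2=v+O(|\lambda|)$ and $\sigma\asymp1$.

Let $G(x)=e^{x^2/2}Q(x)$. For $\lambda\ge0$, the function $x\mapsto e^{\lambda x}1\{x\le0\}$ has variation at most $2$. The Berry–Esseen theorem therefore gives
$$
\Pr\{S\le n\tau\}=e^{-z^2/2}\big[G(\lambda\sigma\sqrt n)+O(n^{-1/2})\big].
$$
We have $|G'(x)|\le(1+x^2)^{-1}$ for $x\ge0$, and $\lambda\sigma\sqrt n-z=O(z^2/\sqrt n)$. Hence $\Pr\{S\le n\tau\}=Q(z)+O(\gamma)$. For $\lambda<0$ the same conclusion follows by treating the complement.

By Berry–Esseen again, $\tilde P\{n\tau<S\le n\tau+K_1\}\ge(cK_1-K)/\sqrt n$ for fixed $K_1$ and large $n$. Choose $K_1$ large. If $\lambda\ge-1/K_1$, the factor $e^{\lambda(S-n\tau)}$ is at least $1/e$ on this window. The second inequality in (2.9) follows.

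If $\lambda<-1/K_1$, summing (2.10) over unit intervals gives $\Pr\{S>n\tau+K_0\}\le Ke^{-K_0/K_1}\gamma$. On the other hand, $1-Q(z)=Q(|z|)\ge c\gamma$. So the second inequality holds for large $K_0$. The first follows by replacing $(S,\lambda)$ with $(-S,-\lambda)$ and enlarging $K_0$.

Now assume only (2.8). The case $\lambda=0$ is already covered, since then $\tau$ differs from $\mathbf ES/n$ by $O(1/n)$. Let $\vartheta(u)=u\sqrt{-2\psi'(u)}$. Its derivative is the tilted variance per letter divided by $\sqrt{-2\psi'(u)}$, so $\vartheta'\asymp1$ on $[-1,1]$. By (2.8), there is $\lambda'=\lambda+O(\sqrt{|\lambda|/n})$ with $\vartheta(\lambda')=\lambda\sqrt v$.

The case already proved applies at $\lambda'$, with the same $z$ and with $\tau'=\psi(\lambda')+\lambda'\psi'(\lambda')$. The function $u\psi(u)-u\tau'-\lambda^2v/2$ has a double zero at $\lambda'$ and a bounded second derivative. Its value at $\lambda$ is thus $O(|\lambda|/n)$. Dividing by $\lambda$ gives $\tau'=\tau+O(1/n)$. ∎

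**Lemma 4.** *Let $(Z_i,U_i)$ be independent pairs with $Z_i\in\mathbb R^d$. Suppose the indices split into two groups, and that the sum of the $Z_i$ over either group lies in any given unit cube with probability at most $\beta$. Then for every unit cube $\mathcal K$ and every $b>0$,*
$$
\Pr\Big\{\sum Z_i\in\mathcal K,\ \Big|\sum(U_i-\mathbf EU_i)\Big|\ge b\Big\}\le\beta\min\Big\{1,\ \frac{4\,\mathbf{Var}\sum U_i}{b^2}\Big\}.
$$

*Proof.* On this event, the centered $U$-sum over one of the groups is at least $b/2$ in absolute value. Condition on that group, apply the hypothesis to the other, and use Chebyshev's inequality. Conditioning on either group also gives the bound $\beta$. ∎

### C. Converse Coding Theorem

In this subsection and the next,
$$
z=\sqrt n\,\theta(\lambda),\qquad\epsilon=Q(z),\qquad\gamma=n^{-1/2}e^{-z^2/2},\qquad w=w_n(\lambda).
$$
Thus $nR(\lambda)=n\tau+z^2/2$. Since $|z|\le K\sqrt n$, we may assume $2c_0\gamma\le\min\{\epsilon,1-\epsilon\}$.

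**Theorem 1.** *For $\lambda\in J_0$ and large $n$, $M^*(n,\epsilon)\le Kw\,e^{nR(\lambda)}$.*

*Proof.* Take a code with $M$ codewords $x^n(j)$ and conditional error probabilities $\epsilon_j$ of average at most $\epsilon$. Then
$$
Mc_0\gamma\le\sum_j(\epsilon+c_0\gamma-\epsilon_j). \tag{2.11}
$$
Suppose that, for some messages $j$, we have sets $B_j$ and one measure $\mu$ such that
$$
W^n(B_j|x^n(j))\ge\epsilon+c_0\gamma,\qquad W^n(y^n|x^n(j))\le\mu(y^n)\ \text{ on }B_j. \tag{2.12}
$$
The $j$th term of (2.11) is then at most the $\mu$-mass of the $j$th decision region. These messages therefore contribute at most $\mu(\mathcal Y^n)$ in total.

*1) Types in $T$.* Consider a codeword of type $t\in T$, and put $L=n(\tau-\tau_t)\ge0$. Choose $k\in\mathbb Z^{\mathcal Y}$ with zero sum so that $q^{(k)}=q_\lambda+k/\sqrt n$ is within $K/\sqrt n$ of $q(\lambda_t,t)$. By (2.6) and (P2),
$$
nf_t(\lambda)+n(\lambda_t-\lambda)^2+\|k\|^2\le K(1+L). \tag{2.13}
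$$
Let $S=\sum_i\imath_{q^{(k)}}(x_i,Y_i)$. Since $q(\lambda_t,t)$ is a critical point, its function $\psi$ satisfies
$$
\psi(\lambda_t)=I_{\lambda_t}(t)+O(1/n),\qquad\psi'(\lambda_t)=\partial_uI_{\lambda_t}(t)+O(n^{-1/2}).
$$
Lemma 3 thus applies at $\lambda_t$ with threshold $\tau_t$ and the present $z$. With $\Delta=n\tau_t+K_0-S$, it gives $\Pr\{\Delta\ge0\}\ge\epsilon+2c_0\gamma$.

Put $\bar U=\sum_iU(x_i,Y_i)$. For a large constant $A$, define
$$
B=\{y^n:\ \Delta\ge0,\ |\bar U|\le A(1+L)we^{\Delta/2}\}.
$$
The tilted law $\tilde P$ is generated by $\tilde W_{\lambda_t,q^{(k)}}$. By (2.13), its ratio to $\tilde W_\lambda$ is $1+O(\sqrt{(1+L)/n})$. So Cauchy–Schwarz and (2.3) give
$$
|\tilde{\mathbf E}\bar U|\le n|m(t)|+K\sqrt{(1+L)\,ns(t)}\le K(1+L)w,\qquad\widetilde{\mathbf{Var}}\,\bar U\le Kns(t)\le K(1+L)w^2.
$$
Split the positions into two groups, each carrying at least $cn$ of the variance of $S$. By Berry–Esseen, Lemma 4 applies with $\beta=K/\sqrt n$. Using (2.10) and $|\lambda_t|\le1/2$ on each slice $l\le\Delta<l+1$, we get
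$$
\Pr\{\Delta\ge0,\ Y^n\notin B\}\le Ke^{-z^2/2}\sum_{l\ge0}\frac{e^{l/2}}{\sqrt n\,A^2e^l}\le\frac{K\gamma}{A^2}.
$$
For large $A$, the first condition in (2.12) follows.

Next, the sum $G_k(y^n)=\sum_i[\xi(y_i)-\ln q^{(k)}(y_i)]=S-\bar U$ does not depend on the codeword. For a small constant $c_1$, define
$$
H_k(y^n)=\frac w{\sqrt n}+\frac{1\{\mathbf{Var}_{q^{(k)}}(\xi-\ln q^{(k)})\ge c_1\}}{1+(G_k(y^n)-n\tau)^2/w^2}.
$$
When the indicator equals one, Berry–Esseen bounds the $(q^{(k)})^n$-probability that $G_k$ lies in any unit interval by $K/\sqrt n$. In either case, the mean of $H_k$ under $(q^{(k)})^n$ is at most $Kw/\sqrt n$.

We claim that
$$
e^{-\Delta}\le K(1+L)^2H_k\quad\text{on }B. \tag{2.14}
$$
If the indicator is one, this follows from $|G_k-n\tau|=|K_0-\Delta-L-\bar U|\le K(1+L)we^{\Delta/2}$. If it is zero, then $\imath_{q^{(k)}}-U$ has oscillation $O(\sqrt{c_1})$, and (P1) forces $s(t)\ge c$. Then (2.3) gives $n\le K(1+L)w^2$, and the first term of $H_k$ suffices.

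By (2.14) and (2.13), on $B$ we have
$$
W^n(y^n|x^n)=e^{n\tau-L+K_0-\Delta}(q^{(k)})^n(y^n)\le Ke^{n\tau}e^{-c\|k\|^2}(q^{(k)})^n(y^n)H_k(y^n).
$$
Let $\mu$ be the sum of the right side over all $k$ that occur. Then (2.12) holds for all types in $T$ at once, and $\mu(\mathcal Y^n)\le Ke^{n\tau}w/\sqrt n$.

*2) Types outside $T$, when $\lambda^\circ=0$.* By (P4), $I_0(t)\le C-4\delta$ for a fixed $\delta>0$. Let $q=e^{-\delta}tW+(1-e^{-\delta})q_0$. Then $\imath_q$ is bounded, and $\sum_i\imath_q(x_i,Y_i)$ has mean at most $n(C-3\delta)$. By Hoeffding's inequality, the set on which this sum is at most $n(C-2\delta)$ has probability at least $1-e^{-cn}$.

For $J_0$ small, this probability exceeds $\epsilon+c_0\gamma$, and $\tau\ge C-\delta$. By (2.12), each such type contributes at most $e^{n(\tau-\delta)}$.

*3) Types outside $T$, when $\lambda^\circ>0$.* Write $R^\circ,E^\circ$ for the values at $\lambda^\circ$. By condition 3 and (P4), for some $\delta\in(0,R^\circ/3)$,
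$$
\sup_{0<u<1}\big[I_u(t)-E^\circ(1-u)/u\big]\le R^\circ-3\delta\qquad\text{for all }t\notin T.
$$
Since $I_u(t)\le C$, only values of $u$ bounded away from $0$ matter. So the supremum stays below $R^\circ-2\delta$ when $E^\circ$ is lowered by a small $\delta'>0$. By (2.1), $E_{sp}(R^\circ-2\delta,t)\le E^\circ-\delta'$.

We now use the sphere-packing bound [19, Thm. 10.3]. For $R,\eta'>0$ and large $n$, every type-$t$ code of rate at least $R+\eta'$ has maximal error probability at least $\frac12e^{-n(1+\eta')E_{sp}(R,t)}$. Since $\epsilon\le e^{-nE(\lambda)}$, for $J_0$ small at most $e^{n(R(\lambda)-\delta)}$ codewords of type $t$ have $\epsilon_j\le2\epsilon$. The other codewords give negative terms in (2.11). So this type contributes at most $2e^{n(\tau-\delta)}$.

There are only polynomially many types. Thus (2.11) yields $Mc_0\gamma\le Ke^{n\tau}w/\sqrt n$, which is the assertion. ∎

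### D. Achievability

**Theorem 2.** *For $\lambda\in J_0$ and large $n$, $M^*(n,\epsilon)\ge cw\,e^{nR(\lambda)}$.*

*Proof.* Write $q,\imath,g,\tilde W$ for $q_\lambda,\imath_{q_\lambda},g_\lambda,\tilde W_\lambda$. Let $t$ attain the maximum in (2.2). For $a\in[0,1]$, put
$$
t^a=(1-a)t_\lambda+at,\qquad\pi_a(x)=t^a(x)e^{-\lambda g(x)}/N_a,
$$
where $N_a$ normalizes. Each $t^a$ is feasible in (2.2), so it lies in $T$ by (P4). By (P2),
$$
\sum t^ag=O(1/n),\qquad t^a\tilde W=q+O(n^{-1/2}),\qquad\ln N_a=-\lambda\sum t^ag+O(\lambda^2/n). \tag{2.15}
$$

Generate each of $M$ codewords independently as follows. Draw $a$ uniformly from $[1/4,3/4]$, and then draw $n$ letters independently from $\pi_a$. Use maximum likelihood decoding. Let $S$ and $S'$ be the sums of $\imath$ along the transmitted codeword and along another codeword. The average error probability is at most
$$
\Pr\{S\le n\tau-K_0\}+M\Pr\{S'\ge S>n\tau-K_0\}. \tag{2.16}
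$$

*1) The first term.* Given $a$, tilting $\pi_a\times W$ by $e^{-\lambda\imath}$ produces $t^a\times\tilde W$. For $\lambda\ne0$, we have $\psi(\lambda)=C(\lambda)+\lambda^{-1}\ln N_a$. Also $\psi+\lambda\psi'$ equals the tilted mean $\sum t^a(d_x+\lambda\partial_ud_x)$. So (2.15) gives
$$
\psi(\lambda)=C(\lambda)+O(1/n),\qquad\psi'(\lambda)=\sum t^a\partial_ud_x(\lambda,q)+O(1/n).
$$
By Lemma 2(b), conditions (2.8) hold with $v=-2C'(\lambda)$. For $\lambda=0$ they follow directly from (2.15). The variance condition follows from (P1). Hence the first term of (2.16) is at most $\epsilon-2c_0\gamma$.

*2) Change of measure in the second term.* Define
$$
\nu_{ab}(x,x',y)=t^a(x)t^b(x')\tilde W(y|x)\tilde W(y|x')/q(y).
$$
By (2.15), its total mass is $1+\sum_y(t^a\tilde W-q)(t^b\tilde W-q)/q=1+O(1/n)$. Put $\imath=\imath(x,y)$ and $\imath'=\imath(x',y)$. Since $\tilde W=qe^{(1-\lambda)\imath+\lambda C(\lambda)-\lambda g}$, wherever both are finite we have
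$$
\pi_a(x)W(y|x)\pi_b(x')=\frac{e^{-2\lambda C(\lambda)}}{N_aN_b}\,\nu_{ab}(x,x',y)\,e^{-(1-2\lambda)\imath-(1-\lambda)(\imath'-\imath)}. \tag{2.17}
$$
Let $P_{ab}$ be the $n$-fold product of the normalized $\nu_{ab}$. Let $\bar P$ be its average over $a,b\in[1/4,3/4]$. We shall show that, for every unit square $\mathcal K$,
$$
\bar P\{(S,S'-S)\in\mathcal K\}\le\frac K{\sqrt n\,w}. \tag{2.18}
$$
Granting this, sum (2.17) over unit squares, using $1-2\lambda\ge c$ and $2n\lambda[C(\lambda)-\tau]=z^2$. This gives
$$
\Pr\{S'\ge S>n\tau-K_0\}\le\frac{Ke^{-n\tau-z^2}}{\sqrt n\,w}.
$$
For $M=\lfloor cwe^{n\tau+z^2/2}\rfloor$ with $c$ small, (2.16) is then at most $\epsilon$, as required.

*3) Proof of (2.18).* Put $\bar s=s(t)+s(t_\lambda)$ and $\sigma^2=1+n\bar s$. Note that $\imath'-\imath=U'-U$, where $U'=U(x',y)$.

For $a,b\in[1/4,3/4]$, the measure $\nu_{ab}$ is within constant factors of the symmetric measure $\bar\nu=\frac14(\nu_{00}+\nu_{01}+\nu_{10}+\nu_{11})$. Variances under the two normalized measures are therefore comparable. Under $\bar\nu$ we have three facts.

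- By symmetry, $\imath+\imath'$ and $\imath'-\imath$ are uncorrelated, and the latter has mean zero.
- $\mathbf{Var}(\imath+\imath')\ge c$. Indeed, under $\nu_{00}$ the two summands are conditionally i.i.d. given $Y$, so this variance is at least $2\mathbf{Var}\,\imath$, and (P1) applies.
- $\mathbf{Var}(\imath'-\imath)\asymp\bar s$. For the lower bound, $\mathbf E[U|X',Y]=0$ under $\nu_{0b}$, so $\sum\nu_{0b}(U'-U)^2\ge s(t^b)$ for $b=0,1$. For the upper bound, use $(U'-U)^2\le2U^2+2U'^2$.

It follows that the bounded vector $Z=(\imath,\imath'-\imath)$ satisfies, under the normalized $\nu_{ab}$ and for $\|\zeta\|$ below a small constant $r$,
$$
|\mathbf Ee^{i\zeta\cdot Z}|\le e^{-c\mathbf{Var}(\zeta\cdot Z)}\le\exp\{-c[\zeta_1^2+\bar s(\zeta_2-\zeta_1/2)^2]\}.
$$
Esseen's concentration inequality [20] bounds the probability that a random vector lies in a unit square by $K_r$ times the integral, over $\|\zeta\|\le r$, of the modulus of its characteristic function. For a sum of at least $n/3$ copies of $Z$, this bound is $K/(\sqrt n\,\sigma)$.

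The sum $\sum\nu_{ab}(U'-U)$ is bilinear and antisymmetric in $(t^a,t^b)$. It equals $m(t)$ at $(a,b)=(0,1)$, and hence $(b-a)m(t)$ in general. So under $P_{ab}$, $S'-S$ has mean $n(b-a)m(t)+O(1)$ and variance at most $K\sigma^2$. If $\mathcal K$ is centered at height $y_0$, Lemma 4 gives
$$
P_{ab}\{(S,S'-S)\in\mathcal K\}\le\frac K{\sqrt n\,\sigma}\cdot\frac1{1+[y_0-n(b-a)m(t)]^2/\sigma^2}.
$$
Averaging over $b$ bounds this by $K/(\sqrt n\max\{\sigma,n|m(t)|\})$, which proves (2.18). ∎

### E. Taylor-Type Expansion

**Theorem 3.** *Let $W$ be a DMC with $V_{\min}>0$. There are $c,K,n_0$, depending only on $W$, with the following property. For $n\ge n_0$ and $e^{-cn}\le\epsilon\le1-e^{-cn}$, let $\lambda$ be the solution near $0$ of $\theta(\lambda)=Q^{-1}(\epsilon)/\sqrt n$. Then*
$$
\Big|R_n(\epsilon)-R(\lambda)-\frac{\ln w_n(\lambda)}n\Big|\le\frac Kn. \tag{2.19}
$$
*For any DMC, (2.19) also holds with $\epsilon=Q(\sqrt n\,\theta(\lambda))$, uniformly for $\lambda$ in a neighborhood of any regular $\lambda^\circ\in(0,1/2)$.*

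*Proof.* Combine Theorems 1 and 2. In the stated range, $|Q^{-1}(\epsilon)|\le\sqrt{2cn}$. Since $\theta'\asymp1$ near $0$, a unique solution $\lambda\in J_0$ exists for small $c$. ∎

*Remark 1.* Call a set of inputs *singular* if, for each $y$, the nonzero values of $W(y|x)$ on that set coincide. If $\mathcal X$ is singular, then $U=0$ and $w_n=1$. If no capacity-achieving input has singular support, then $s(t_\lambda)\ge c$ near $0$ by compactness. In that case $\ln w_n$ may be replaced by $\frac12\ln n$ throughout the first assertion.

*Remark 2.* Apart from finitely many exceptions, a rate between the critical rate and $C$ equals $R(\lambda^\circ)$ for a regular $\lambda^\circ$, provided $q_u>0$ at the maximizing $u$. To see this, note that $C(u)$ and $\Psi(E)=\max_u[C(u)-E/u]$ are definable in the real exponential field. They are therefore twice continuously differentiable off finite sets [18]. Where $\Psi$ is differentiable, the maximizer is unique.

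An interior maximizer $u$ with $q_u>0$ determines $E$ through $E=-u^2\partial_uI_u(t)$, $t\in\Pi_u$. So the exceptional $u$ exclude only finitely many values of $E$. Finally, $E'\ge0$ at a maximizer, and the definable set $\{E'=0\}$ has finitely many components, on each of which $E$ is constant.

## III. Comparison with Asymptotic Analysis and Implication

Let $\lambda^\circ$ be regular and let $\Pi'\subset\Pi_{\lambda^\circ}$ be a polytope. Let $\mathcal X'$ be the union of the supports of its members, and let $\mathcal X^\circ=\{x:g_{\lambda^\circ}(x)=0\}$. Thus $\mathcal X'\subset\mathcal X^\circ$, and every output is reachable from $\mathcal X'$.

If $\mathcal X'$ is singular, let $e^{\xi^\circ(y)}$ be the common nonzero value of $W(y|x)$ on $\mathcal X'$. Put $U^\circ=\ln W-\xi^\circ$ and $m_x=\sum_y\tilde W_{\lambda^\circ}(y|x)U^\circ(x,y)$. Define
$$
\kappa(\lambda^\circ,\Pi')=\begin{cases}0,&\mathcal X^\circ\text{ is singular},\\ 1/4,&\mathcal X'\text{ is singular},\ \mathcal X^\circ\text{ is not, and }m_x=0\text{ for all }x\in\mathcal X^\circ,\\ 1/2,&\text{otherwise.}\end{cases} \tag{3.1}
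$$

**Lemma 5.** *Let $\lambda=\lambda^\circ+O(n^{-1/2})$. Suppose that a sequence $t=t_n$ satisfies $f_t(\lambda)=O(1/n)$ exactly when*
$$
t(\mathcal X\setminus\mathcal X^\circ)=O(1/n)\quad\text{and}\quad\operatorname{dist}(t,\Pi')=O(n^{-1/2}). \tag{3.2}
$$
*Then $w_n(\lambda)\asymp n^{\kappa(\lambda^\circ,\Pi')}$.*

*Proof.* Both $t_\lambda$ and the maximizer in (2.2) satisfy (3.2). By (2.3), every $t$ satisfying (3.2) has $ns(t)+n^2m(t)^2=O(w_n^2)$. Pick $t^\circ\in\Pi'$ with support $\mathcal X'$. If $\mathcal X'$ is not singular, then $s(t^\circ)\ge c$, and Lemma 2(b) gives $w_n\asymp\sqrt n$.

Suppose $\mathcal X'$ is singular. Call $x$ *special* if $U^\circ(x,\cdot)$ is not identically zero on the support of $W(\cdot|x)$. Under (3.2), the special letters have mass $O(\beta)$. Here $\beta=1/n$ if $\mathcal X^\circ$ is singular, and $\beta=n^{-1/2}$ otherwise. Hence $\xi=\xi^\circ+O(\beta)$ and $s(t)=O(\beta)$.

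We have $q_\lambda=q(\lambda,t_\lambda)=q_{\lambda^\circ}+O(n^{-1/2})$. So $\tilde W_\lambda-\tilde W_{\lambda^\circ}$ and $t\tilde W_\lambda-t_\lambda\tilde W_\lambda$ are $O(n^{-1/2})$. Therefore
$$
m(t)=m(t)-m(t_\lambda)=\sum_x[t(x)-t_\lambda(x)]m_x+O(1/n).
$$
If $m_x=0$ on $\mathcal X^\circ$, this gives $w_n^2=O(1+n\beta)$, which settles the case $\kappa=0$.

In the remaining cases, move mass $n^{-1/2}$ from $t^\circ$ to a special letter $x\in\mathcal X^\circ$. The resulting $t$ satisfies (3.2) and has $s(t)\ge cn^{-1/2}$, so $w_n\ge cn^{1/4}$. If $x$ can be chosen with $m_x\ne0$, then $|m(t)-m(t^\circ)|\ge cn^{-1/2}$, so $w_n\ge c\sqrt n$. ∎

We shall use Hoffman's bound [21]: the distance to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining constraints.

### A. Constant Error Probability

Let $V_\epsilon=V_{\min}$ for $\epsilon<1/2$ and $V_\epsilon=V_{\max}$ for $\epsilon\ge1/2$. Let $\Pi^\epsilon$ be the subset of $\Pi_0$ attaining $V_\epsilon$, except that $\Pi^{1/2}=\Pi_0$.

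**Corollary 1.** *If $V_{\min}>0$, then for every fixed $\epsilon\in(0,1)$,*
$$
\ln M^*(n,\epsilon)=nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon)+\kappa(0,\Pi^\epsilon)\ln n+O(1).
$$

*Proof.* For $t\in T$ put
$$
e=\sum tg_0,\qquad r=\|tW-q_0\|,\qquad p=\operatorname{sgn}(\lambda)\Big(\sum tv_x-V_\epsilon\Big).
$$
Then $I_\lambda(t)=I_0(t)-\frac\lambda2\sum tv_x+O(|\lambda|r+\lambda^2)$ and $C-I_0(t)\asymp e+r^2$. Hoffman's bound for $\Pi_0$ gives $p\ge-K(e+r)$. Consequently, for small $\lambda$,
$$
c(e+r^2+|\lambda|p^+)-K\lambda^2\le C-\frac{\lambda V_\epsilon}2-I_\lambda(t)\le K(e+r^2+|\lambda|p^++\lambda^2). \tag{3.3}
$$
Taking $t\in\Pi^\epsilon$ and $t=t_\lambda$ shows that
$$
C(\lambda)=C-\lambda V_\epsilon/2+O(\lambda^2),\qquad q_\lambda=q_0+O(\lambda). \tag{3.4}
$$
By Lemma 1, the first expansion may be differentiated. This gives $R(\lambda)=C-\sqrt{V_\epsilon}\,\theta(\lambda)+O(\lambda^2)$.

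For fixed $\epsilon$, either $\lambda=0$ or $|\lambda|\asymp n^{-1/2}$. Then (3.3), (P4), and Hoffman's bound for $\Pi^\epsilon$ verify the hypothesis of Lemma 5. Apply Theorem 3. ∎

### B. Constant Rate

Let $\epsilon^*(n,R)$ be the least average error probability of a code with at least $e^{nR}$ codewords.

**Corollary 2.** *Let $\lambda^\circ\in(0,1/2)$ be regular. Put $\rho=\lambda^\circ/(1-\lambda^\circ)$ and $\kappa=\kappa(\lambda^\circ,\Pi_{\lambda^\circ})$. Then*
$$
\epsilon^*(n,R(\lambda^\circ))\asymp n^{-1/2-\kappa\rho}\,e^{-nE(\lambda^\circ)}.
$$
*If $V_{\min}>0$, this covers every rate in an interval $(C-\delta,C)$.*

*Proof.* Let $|\lambda-\lambda^\circ|\le n^{-1/2}$. Lemma 2(a), applied in both directions, shows that $f_t(\lambda)=O(1/n)$ exactly when $f_t(\lambda^\circ)=O(1/n)$. By (P2) and Hoffman's bound, this is (3.2). So, uniformly in such $\lambda$,
$$
\ln M^*(n,Q(\sqrt n\,\theta(\lambda)))=nR(\lambda)+\kappa\ln n+O(1).
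$$
For large $K$, the two solutions of $nR(\lambda)=nR(\lambda^\circ)-\kappa\ln n\pm K$ give error probabilities that bracket $\epsilon^*$. Since $dE/dR=-\lambda/(1-\lambda)$, both solutions satisfy $nE(\lambda)=nE(\lambda^\circ)+\kappa\rho\ln n+O(1)$. Finally, $Q(\sqrt n\,\theta)\asymp n^{-1/2}e^{-nE}$. The last assertion follows from Lemma 1. ∎

### C. Channel Skewness

Write $V=V_{\min}>0$ and $\imath=\imath_{q_0}$. Let $\Pi'$ be the set of capacity-achieving inputs attaining $V$, and take $\lambda^\circ=0$ in the definition of $\mathcal X^\circ$. Define
$$
\mathcal H=\{h:\ \mathbf E_{q_0}h=0,\ \ \mathbf E_xh\ge(V-v_x)/2\ \text{ for all }x\in\mathcal X^\circ\},
$$
$$
c_x(h)=\mathbf E_x\big[\tfrac16(\imath-C)^3+(\imath-C)h+\tfrac12h^2\big],\qquad\mathsf S=\frac12+\frac1V\min_{h\in\mathcal H}\max_{t\in\Pi'}\sum_xt(x)c_x(h). \tag{3.5}
$$

**Corollary 3.** *As $\lambda\downarrow0$, $R(\lambda)=C-\sqrt V\theta+\mathsf S\theta^2+o(\theta^2)$. If some member of $\Pi'$ has nonsingular support, then $\mathsf S$ is the channel skewness of [7]:*
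$$
\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\ln M^*(n,\epsilon)-nC+\sqrt{nV}Q^{-1}(\epsilon)-\frac12\ln n}{Q^{-1}(\epsilon)^2}=\mathsf S.
$$

*Proof.* Let $A$ be the min–max in (3.5). For $x\in\mathcal X^\circ$ and bounded $h,h'$ of zero $q_0$-mean, the cumulant expansion gives
$$
d_x\big(\lambda,q_0(1+\lambda h+\lambda^2h')\big)=C-\lambda(\mathbf E_xh+v_x/2)+\lambda^2(c_x(h)-\mathbf E_xh')+O(\lambda^3). \tag{3.6}
$$
By (3.4), $q_\lambda=q_0(1+\lambda h_\lambda)$ with $h_\lambda$ bounded. Since $d_x(\lambda,q_\lambda)\le C(\lambda)$, every limit point of $h_\lambda$ lies in $\mathcal H$. Averaging (3.6) over any $t\in\Pi'$ gives $C(\lambda)\ge C-V\lambda/2+A\lambda^2+o(\lambda^2)$.

Conversely, fix $h\in\mathcal H$, and call a letter of $\mathcal X^\circ$ *active* if its constraint is tight. The distributions on active letters with output $q_0$ are exactly the members of $\Pi'$. Linear programming duality therefore gives $h'$ with
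$$
\max_{x\text{ active}}[c_x(h)-\mathbf E_xh']=\max_{t\in\Pi'}\sum_x t(x)c_x(h).
$$
For small $\lambda>0$, the other letters do not attain $\max_xd_x$. Thus (3.6) yields the reverse inequality, and $C(\lambda)=C-V\lambda/2+A\lambda^2+o(\lambda^2)$.

Differentiating by Lemma 1, we obtain $R=C-\sqrt V\theta+(A+V/2)\lambda^2+o(\lambda^2)$. This is the first claim, since $\theta^2\sim V\lambda^2$.

If $t\in\Pi'$ has nonsingular support, then $s(t)\ge c$, and $f_t(\lambda)\le K\lambda^2$ by (3.3). With $z=Q^{-1}(\epsilon)$, (2.3) and Lemma 2(b) give $cn/(1+z^2)\le w_n^2\le Kn$. The constant in Theorem 3 does not depend on $\epsilon$, so the second claim follows. ∎

## IV. Evaluation

*1) A channel with $\kappa=1/4$.* Take three inputs and the outputs $1,\dots,8$ together with an erasure. Each input is erased with probability $1/2$. Otherwise the three inputs have output distributions
$$
\big(\tfrac14,\tfrac14,\tfrac14,\tfrac14,0,0,0,0\big),\qquad\big(0,0,0,0,\tfrac14,\tfrac14,\tfrac14,\tfrac14\big),\qquad\big(\tfrac12,\tfrac18,\tfrac18,\tfrac18,\tfrac18,0,0,0\big).
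$$
All three have entropy $\ln4$. Hence $q_0$ gives mass $1/16$ to each unerased output, $C=\frac12\ln2$, and $\mathcal X^\circ=\mathcal X$.

Any use of the third input makes outputs $1$ and $2$ unequally likely. So $\Pi_0=\{(\frac12,\frac12,0)\}$, with $V_{\min}=V_{\max}=\frac14\ln^22$. The first two inputs form a singular set, while all three do not. Equality of the entropies gives $m_3=0$. By Corollary 1, for every $\epsilon\in(0,1)$,
$$
\ln M^*(n,\epsilon)=\frac{\ln2}2\big(n-\sqrt n\,Q^{-1}(\epsilon)\big)+\frac14\ln n+O(1).
$$
This answers the question of [5]: a constant and $\frac12\ln n$ are not the only possible third-order terms.

*2) Zero reverse dispersion with $\kappa=1/2$.* The binary erasure channel with erasure probability $1/2$ has $\kappa=0$. Add a third input with output distribution $(p/2,p/2,1-p)$, where the last entry is the erasure and $p$ has binary entropy $\frac12\ln2$.

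The new letter lies in $\mathcal X^\circ$. Since $p\ne1/2$, it is not used by the unique capacity-achieving input, whose reverse dispersion remains zero. However, $m_3=(\frac12-p)\ln2\ne0$, so $\kappa=1/2$. Thus the sufficient condition of [4] is not necessary.

## V. Conclusion

For every finite-alphabet DMC with $V_{\min}>0$, Theorem 3 determines $M^*(n,\epsilon)$ within a constant factor, from exponentially small error probabilities to those exponentially close to one. It replaces the right side of (1.1) by $K/n$. It also gives the third-order term at fixed $\epsilon$, the exact order of the error probability at regular rates, and the channel skewness. We have not determined the bounded term in (1.3), and we have not treated continuous outputs or non-regular rates.

## References

[1] E.-H. Yang and J. Meng, "Jar decoding: Non-asymptotic converse coding theorems, Taylor-type expansion, and optimality," arXiv:1204.3658, 2012.

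[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010. The expansion originates with V. Strassen (1962); see also M. Hayashi, *IEEE Trans. Inf. Theory*, 2009.

[3] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," *IEEE Trans. Inf. Theory*, 2013.

[4] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. thesis, Princeton University, 2010.

[5] Y. Altuğ and A. B. Wagner, "The third-order term in the normal approximation for singular channels," arXiv:1309.5126.

[6] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," *IEEE Trans. Inf. Theory*, 2017.

[7] R. C. Yavas, V. Kostina, and M. Effros, "Third-order analysis of channel coding in the small-to-moderate deviations regime," *IEEE Trans. Inf. Theory*, 2024.

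[8] Y. Altuğ and A. B. Wagner, "Refinement of the random coding bound," *IEEE Trans. Inf. Theory*, 2014.

[9] J. Scarlett, A. Martinez, and A. Guillén i Fàbregas, "The saddlepoint approximation: Unified random coding asymptotics for fixed and varying rates," arXiv:1402.3941.

[10] Y. Altuğ and A. B. Wagner, "Refinement of the sphere-packing bound: Asymmetric channels," *IEEE Trans. Inf. Theory*, 2014.

[11] Y. Altuğ and A. B. Wagner, "On exact asymptotics of the error probability in channel coding: Symmetric channels," *IEEE Trans. Inf. Theory*, 2021.

[12] B. Nakiboğlu, "A simple derivation of the refined sphere packing bound under certain symmetry hypotheses," *Turkish J. Math.*, 2020.

[13] H.-C. Cheng and B. Nakiboğlu, "Refined strong converse for the constant composition codes," arXiv:2002.11414.

[14] Y. Polyanskiy, "Saddle point in the minimax converse for channel coding," *IEEE Trans. Inf. Theory*, 2013.

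[15] O. E. Barndorff-Nielsen, "Inference on full or partial parameters based on the standardized signed log likelihood ratio," *Biometrika*, 1986.

[16] I. Csiszár, "Generalized cutoff rates and Rényi's information measures," *IEEE Trans. Inf. Theory*, 1995.

[17] B. Nakiboğlu, "The Rényi capacity and center," *IEEE Trans. Inf. Theory*, 2019.

[18] L. van den Dries and C. Miller, "Geometric categories and o-minimal structures," *Duke Math. J.*, 1996.

[19] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[20] C.-G. Esseen, "On the Kolmogorov–Rogozin inequality for the concentration function," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, 1966.

[21] A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards*, 1952.
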